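\documentclass{article}
\usepackage[english]{babel}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\md}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\Ah}{\widehat{A}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
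\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{Gauss congruences and logarithmic determinants\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Beukers, Houben and Straub showed that determinants of logarithmic derivatives satisfy the Gauss congruences, and asked whether they span all rational functions that do. We prove this, in any number of variables, whenever all faces of dimension at least three of the Newton polytope of the denominator have empty Fine interior. This covers, for instance, all denominators of degree at most three. For arbitrary denominators, we show that the Gauss property is decided on the faces that have an interior lattice point. We also prove analogous results in terms of the geometry of the polar locus.
\end{abstract}

\section{Introduction}

Let $f=P/Q$, with $P,Q\in\Z[\x^{\pm1}]$, be a rational function in $\x=(x_1,\ldots,x_n)$. Each vertex of the Newton polytope $N(Q)$ determines a Laurent expansion $\sum f_{\bs k}\x^{\bs k}$ of $f$. Following \cite{bhs}, $f$ has the \emph{Gauss property} if, for almost all (that is, all but finitely many) primes $p$,
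\begin{equation}
  f_{\bs m p^r}\equiv f_{\bs m p^{r-1}} \pmod{p^r} \label{eq:gauss}
\end{equation}
for all $\bs m\in\Z^n$ and $r\geq1$. If \eqref{eq:gauss} is only required for $r=1$, we speak, as in \cite{dr2}, of the \emph{Cartier property}. Neither property depends on the vertex.

The main theorem of Beukers, Houben and Straub \cite{bhs} says that
\begin{equation}
  D(f_1,\ldots,f_n)=\det\left(\frac{x_i}{f_j}\frac{\partial f_j}{\partial x_i}\right)_{i,j=1,\ldots,n} \label{eq:det}
\end{equation}
has the Gauss property for all nonzero $f_1,\ldots,f_n\in\Q(\x)$. (Their smaller determinants arise by taking $f_j=x_j$ for $j>m$.) Let us say that $f$ is of \emph{dlog type} if it is a $\Q$-linear combination of functions \eqref{eq:det}. They ask for the converse.

\begin{question}[{\cite[Question~1.2]{bhs}}]\label{q:main}
  Is every rational function with the Gauss property of dlog type?
\end{question}

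For $n=1$, this is a theorem of Minton \cite{minton}. In \cite{bhs}, the answer is shown to be affirmative if $Q$ is linear in all variables but one, or a quadratic polynomial in two variables. Beukers and Vlasenko \cite{bv} later proved that $N(P)\subseteq N(Q)$ suffices for the Gauss property if the vertices are the only lattice points of $N(Q)$. Delaygue and Rivoal \cite{dr1,dr2} characterized the algebraic functions of one variable with the Gauss property, using a theorem of Chudnovsky and Chudnovsky \cite{cc}.

Our goal is to answer Question~\ref{q:main} for a large class of Newton polytopes of every dimension, with no condition on the coefficients of $Q$. A lattice polytope $\Delta$ is \emph{hollow} if its relative interior contains no lattice point. It is \emph{F-hollow} if there are affine functions $\ell_1,\ldots,\ell_m$ with integer coefficients (repetitions allowed), each nonnegative and nonconstant on $\Delta$, such that
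\begin{equation}
  \ell_1+\cdots+\ell_m \text{ is equal, on $\Delta$, to a constant less than $m$.} \label{eq:fhollow}
\end{equation}
By Farkas' lemma, this says that the Fine interior of $\Delta$ is empty; see \cite{batyrev} for that notion. We only use \eqref{eq:fhollow}. An F-hollow polytope is hollow, since $\ell_i\geq1$ at an interior lattice point. Polytopes of lattice width one are F-hollow, with $m=2$.

For a face $F$ of $N(Q)$, possibly $N(Q)$ itself, let $P_F$ and $Q_F$ be the parts of $P$ and $Q$ supported on $F$. After a monomial change of variables, $P_F/Q_F$ depends on $\dim F$ variables only. Our main result, proved in Section~\ref{sec:faces}, is the following.

\begin{theorem}\label{thm:main}
  Suppose that every face of $N(Q)$ of dimension at least $3$ is F-hollow. Then the following are equivalent:
  \begin{enumerate}
    \item[(a)] $P/Q$ has the Gauss property.
    \item[(b)] $P/Q$ has the Cartier property.
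    \item[(c)] $P/Q$ is of dlog type.
    \item[(d)] $N(P)\subseteq N(Q)$, and $P_F/Q_F$ is of dlog type for all faces $F$ of $N(Q)$ with $\dim F\leq2$.
  \end{enumerate}
\end{theorem}

Condition (d) can be decided algorithmically (Remark~\ref{rk:decide}). For $n\leq2$ the hypothesis is void. That case follows quickly from \cite{cc} and serves as the start of an induction; the substance of the theorem lies in dimensions $n\geq3$. In terms of degrees, it gives the following.

\begin{corollary}\label{cor:degrees}
  Divide the variables into groups of sizes $n_1,\ldots,n_s$, and let $Q\in\Z[\x]$ have total degree at most $d_i\geq1$ in the variables of the $i$th group. If
  \begin{equation}
    \sum_{i=1}^s\min(n_i,d_i-1)\leq2, \label{eq:degrees}
  \end{equation}
  then {\rm(a)--(d)} are equivalent for every $P$. In particular, for every $n$, Question~\ref{q:main} has an affirmative answer if $\deg Q\leq3$, if $Q$ is quadratic in each of two groups of variables, or if $Q$ is linear in all but two variables.
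\end{corollary}

Theorem~\ref{thm:main} comes from a reduction to faces which holds for every denominator. Its first part contains the theorem of Beukers and Vlasenko on the Gauss property.

\begin{theorem}\label{thm:faces}
  Let $P,Q\in\Z[\x^{\pm1}]$ with $Q\neq0$.
  \begin{enumerate}
    \item[(i)] $P/Q$ has the Gauss property if and only if $N(P)\subseteq N(Q)$ and $P_F/Q_F$ has the Gauss property for every face $F$ of $N(Q)$ that is not hollow.
    \item[(ii)] $P/Q$ is of dlog type if and only if $N(P)\subseteq N(Q)$ and $P_F/Q_F$ is of dlog type for every face $F$ of $N(Q)$ that is not F-hollow.
    \item[(iii)] If all lattice points of $N(Q)$ lie on faces of dimension at most $2$, then {\rm(a)}, {\rm(b)} and {\rm(d)} are equivalent.
  \end{enumerate}
\end{theorem}

The method also applies to large Newton polytopes if the polar locus is simple enough. Put $\omega_f=f\,\dlog x_1\wedge\cdots\wedge\dlog x_n$, where $\dlog g=\md g/g$. Choose a smooth projective variety $X$ with function field $\Q(\x)$, and a simple normal crossings divisor on $X$ outside of which $\omega_f$ is regular. The \emph{strata} are $X$ and the irreducible components of the intersections of components of this divisor. If $\omega_f$ has at most simple poles, it has an iterated residue on each stratum, defined up to sign. Call a smooth projective variety $S$ \emph{$\CH_0$-degenerate} if $\CH_0(S^\circ_\C)=0$ for some dense open subset $S^\circ$ of $S$. Uniruled varieties are examples.

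\begin{theorem}\label{thm:strata}
  Suppose that all strata of dimension at least $2$ have geometric genus $0$. Then the Gauss and Cartier properties of $f$ are equivalent. They hold if and only if $\omega_f$ has at most simple poles on $X$ and its residue on each stratum of dimension $1$ has the form $c\dlog g$, with $c\in\Q$ and $g$ a rational function on the stratum. If, moreover, all strata of dimension at least $2$ are $\CH_0$-degenerate, then they hold if and only if $f$ is of dlog type.
\end{theorem}

Bloch's conjecture states that, on a smooth projective complex surface of geometric genus $0$, the Albanese map is injective on classes of zero-cycles of degree $0$. It holds for surfaces that are not of general type \cite{bkl}. A proof in general, which we do not use, has been announced in \cite{openai}.

\begin{theorem}\label{thm:three}
  Let $n=3$. Suppose that every irreducible component of the complex surface $Q=0$ has a smooth projective model of geometric genus $0$ that satisfies Bloch's conjecture. Then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
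\end{theorem}

This applies unconditionally, for instance, to any product of polynomials each of which has degree at most $3$ or is linear in some variable. Theorems~\ref{thm:strata} and~\ref{thm:three} are proved in Section~\ref{sec:strata}. A related genus zero condition appears in the work of Brown and Dupont \cite{bd} on canonical forms.

Our first step, in Section~\ref{sec:forms}, is to free the Gauss property from coordinates. This yields the next result. In \cite{bhs} it is proved for univariate substitutions, and obtained in general only assuming an affirmative answer to Question~\ref{q:main}.

\begin{theorem}\label{thm:subst}
  Let $g_1,\ldots,g_n\in\Q(\x)$ be algebraically independent. If $f$ has the Gauss property, then $D(g_1,\ldots,g_n)\,f(g_1,\ldots,g_n)$ has it too.
\end{theorem}

All our properties pass from a differential form to its residues (Section~\ref{sec:res}). The main work is to go back. For the Gauss property, the obstruction is a global differential form modulo $p$ (Section~\ref{sec:liftgauss}). For the dlog property, we use a reciprocity law along curves through the generic point (Section~\ref{sec:liftdlog}). The inequality in \eqref{eq:fhollow} is what produces such a curve.

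We do not settle Question~\ref{q:main} in full. Remark~\ref{rk:equiv} shows that it is equivalent to a statement about all varieties of dimension $n-1$ over number fields. The first case beyond our methods is that of three variables and a polar surface of positive geometric genus. Such surfaces, for instance smooth quartics, appear as soon as the bound $2$ in \eqref{eq:degrees} is replaced by $3$.

\section{Preliminaries and Gauss forms}\label{sec:forms}

Throughout, $K$ is a finitely generated field of transcendence degree $d$ over $\Q$, and a \emph{form on $K$} is an element of $\Omega^d_{K/\Q}$. Unless stated otherwise, varieties are defined and irreducible over $\Q$, but need not be geometrically irreducible.

A \emph{chart} of $K$ is a finitely generated subring $A$ with fraction field $K$, together with $y_1,\ldots,y_d\in A$ such that $A$ is \'etale over $\Z[\y]$. Every transcendence basis occurs in a chart. Given a prime $p$, let $\Ah$ be the $p$-adic completion of $A$. Let $R$ be the $p$-adic completion of the ring obtained from $A$ by inverting all elements that are not zero divisors modulo $p$. These rings have no $p$-torsion, and $\Ah\cap p^rR=p^r\Ah$. We put $\Omega_R^j=R\otimes_A\Omega^j_{A/\Z}$ and extend $\md$ by continuity.

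Two charts have a common localization, and a nonzero element of $A$ is a zero divisor modulo only finitely many primes. Hence, for almost all $p$, two given charts lead to the same $R$, and a given form on $K$ lies in $\Omega^d_R$.

By \'etaleness, $\Ah$ and $R$ have a unique endomorphism $\phi$ that lifts the $p$th power map and satisfies $\phi(y_i)=y_i^p$. Each element $h$ of either ring can be written uniquely as
\begin{equation}
  h=\sum_{\bs a\in\{0,\ldots,p-1\}^d}\y^{\bs a}\phi(h_{\bs a}) \label{eq:basis}
\end{equation}
with $h_{\bs a}$ in the same ring. Indeed, this holds modulo $p$ and lifts by completeness. Define $U(h)=h_{\bs 0}$. With $\theta_i=y_i\,\partial/\partial y_i$, we have
\begin{equation}
  \theta_i(\y^{\bs a}\phi(h))=\y^{\bs a}\phi((a_i+p\theta_i)h), \label{eq:theta}
\end{equation}
so that $\theta_i\phi=p\phi\theta_i$ and $U\theta_i=p\theta_iU$. Write $\dlog\y=\dlog y_1\wedge\cdots\wedge\dlog y_d$, and define operators on $\Omega^d_R$ by
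\[
  U(h\dlog\y)=U(h)\dlog\y,\qquad \Phi(h\dlog\y)=\phi(h)\dlog\y .
\]
Thus $\Phi=p^{-d}\phi^*$ and $U\Phi=1$. Modulo $p$, the operator $U$ is the Cartier operator $\mathcal C$, which does not depend on the chart. Finally, let
\[
  B_r=\md\Omega_R^{d-1}+p^r\Omega^d_R .
\]
The next two lemmas are versions of familiar facts from $p$-adic cohomology; compare \cite{katz} and \cite{bv}.

\begin{lemma}\label{lem:exact}
  A form $\eta\in\Omega^d_R$ lies in $B_r$ if and only if $U^s\eta\equiv0\pmod{p^s}$ for $1\leq s\leq r$.
\end{lemma}

\begin{proof}
  The exact forms are the elements of $(\sum_i\theta_iR)\dlog\y$, so the condition is necessary by $U\theta_i=p\theta_iU$. For the converse, we use induction on $r$, the case $r=0$ being trivial. If $0<a_i<p$, then $a_i+p\theta_i$ is invertible on $R$. Hence $\eta-\Phi U\eta$ is exact by \eqref{eq:basis} and \eqref{eq:theta}. By induction, $U\eta=p\eta'$ with $\eta'\in B_{r-1}$. Since $p\Phi$ preserves exact forms, $\Phi U\eta=p\Phi\eta'\in B_r$.
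\end{proof}

\begin{lemma}\label{lem:homotopy}
  Let $p>d$, and let $\Phi,\Phi'$ come from two charts with the same ring $R$. Then $\Phi'\eta-\Phi\eta\in B_r$ for all $\eta\in\Omega^d_R$ and all $r$.
\end{lemma}

\begin{proof}
  Write $\phi'(y_i)=y_i^p+ph_i$. By \'etaleness, $y_i\mapsto y_i+T_i$ extends to a Taylor homomorphism $R\to R[[T_1,\ldots,T_d]]$. Applying $\phi$ to the coefficients and substituting $T_i=pth_i$, we get a homomorphism $\phi_t:R\to R[[t]]$ in whose values the coefficient of $t^k$ is divisible by $p^k$. Clearly, $\phi_0=\phi$. Also $\phi_1=\phi'$, because these maps agree modulo $p$ and on the $y_i$.

  Let $\eta=u\,\md y_1\wedge\cdots\wedge\md y_d$, and treat $t$ as a further variable. Then
  \[
    p^{-d}\phi_t^*\eta=\phi_t(u)\bigwedge_{i=1}^d\left(y_i^{p-1}\md y_i+t\,\md h_i+h_i\,\md t\right)
    =\sum_{k\geq0}t^k\alpha_k+\sum_{k\geq1}t^{k-1}\md t\wedge\beta_k,
  \]
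  where $\alpha_k\in\Omega^d_R$ and $\beta_k\in\Omega_R^{d-1}$ are divisible by $p^{\max(0,k-d)}$. This form is closed because $\eta$ is, which gives $k\alpha_k=\md\beta_k$. If $p^e$ divides $k\geq 1$ and $e\geq1$, then $k-d\geq p^e-p+1\geq e$. Hence $\beta_k/k\in\Omega_R^{d-1}$, and $\alpha_k$ is exact for all $k\geq1$. The claim follows from $\Phi'\eta-\Phi\eta=\sum_{k\geq1}\alpha_k$ and $\alpha_k\to0$.
\end{proof}

For a form $\omega$ on $K$, a prime $p$ and $r\geq0$, consider the condition
\begin{equation}
  U^s\omega\equiv U^{s-1}\omega\pmod{p^s}\qquad\text{for } 1\leq s\leq r. \tag{$G_r$}
\end{equation}
If it holds, we define
\[
  \varepsilon_r(\omega)=p^{-r}(U^{r+1}\omega-U^r\omega)\bmod p\ \in\ \Omega^d_{R/pR},
\]
so that $(G_{r+1})$ holds if and only if $\varepsilon_r(\omega)=0$.

\begin{proposition}\label{prop:intrinsic}
  Given $\omega$ and two charts, the conditions $(G_r)$ and the forms $\varepsilon_r(\omega)$ are the same in both charts, for almost all $p$ and all $r$.
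\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:exact}, $(G_r)$ says that $\omega-\Phi\omega=\md\beta+p^r\eta$ for some $\beta$ and $\eta$. Applying $U^{r+1}$ gives $\varepsilon_r(\omega)=\mathcal C^{r+1}(\eta\bmod p)$. By Lemma~\ref{lem:homotopy}, $\omega-\Phi'\omega$ then has such a representation with the same $\eta$ modulo $p$.
\end{proof}

\begin{definition}
  A form on $K$ is a \emph{Cartier form} if it satisfies $(G_1)$ for almost all $p$. It is a \emph{Gauss form} if, for almost all $p$, it satisfies $(G_r)$ for all $r$. It is a \emph{dlog form} if it is a $\Q$-linear combination of forms $\dlog f_1\wedge\cdots\wedge\dlog f_d$ with $f_j\in K^\times$ (for $d=0$, if it is a rational number).
\end{definition}

\begin{lemma}\label{lem:basic}
  Every dlog form is a Gauss form. Moreover, each of the three classes of forms is preserved by pullback and trace in finite field extensions, and by the map $\omega\mapsto\dlog t\wedge\omega$ from forms on $K$ to forms on $K(t)$.
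\end{lemma}

\begin{proof}
  If $\dlog f_1\wedge\cdots\wedge\dlog f_d\neq0$, then the $f_j$ are the coordinates of a chart, and in this chart the form is fixed by $U$. The claim about $K(t)$ is seen in the chart $A[t]$.

  Let $K'/K$ be finite. Choose charts $A\subseteq A'$ with the same coordinates, such that $A'$ is finite \'etale over $A$. The map $R\to R'$ commutes with $U$ and is injective modulo $p^r$. So a form on $K$ is a Cartier or Gauss form if and only if its pullback is. Pullbacks of dlog forms are clearly dlog forms.

  For traces, we may assume that $K'/K$ is Galois. Then $\Tr\omega$ pulls back to $\sum_\sigma\sigma\omega$, which settles the case of Cartier and Gauss forms. For dlog forms, we use the norm $N:K^M_d(K')\to K_d^M(K)$ in Milnor $K$-theory, for which the image of $N\xi$ in $K^M_d(K')$ is $\sum_\sigma\sigma\xi$; see \cite[Section~7.3]{gs}. It gives $\Tr(\dlog\xi)=\dlog N\xi$.
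\end{proof}

In particular, a form that becomes a dlog form in a finite extension is a dlog form.

\begin{proposition}\label{prop:dictionary}
  A function $f\in\Q(\x)$ has the Cartier property, has the Gauss property, or is of dlog type if and only if $\omega_f$ is a Cartier, Gauss, or dlog form, respectively.
\end{proposition}

\begin{proof}
  The last case follows from $\dlog f_1\wedge\cdots\wedge\dlog f_n=D(f_1,\ldots,f_n)\dlog\x$. For the others, use the chart $A=\Z[\x^{\pm1},1/Q]$ with coordinates $\x$. Fix a vertex of $N(Q)$ and a prime $p$ that does not divide the corresponding coefficient of $Q$. Expansion at this vertex embeds $A/p^rA$ in a ring of Laurent series over $\Z/p^r\Z$, and turns $\phi$ into the substitution $x_i\mapsto x_i^p$. By \eqref{eq:basis}, it turns $U$ into $\sum c_{\bs k}\x^{\bs k}\mapsto\sum c_{p\bs k}\x^{\bs k}$. Hence \eqref{eq:gauss} is equivalent to $U^rf\equiv U^{r-1}f\pmod{p^r}$.
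\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subst}]
  The form attached to the new function is the pullback of $\omega_f$ under the embedding $x_j\mapsto g_j$ of $\Q(\x)$ in itself, which has finite degree. Apply Lemma~\ref{lem:basic} and Proposition~\ref{prop:dictionary}.
\end{proof}

\section{Residues}\label{sec:res}

Let $Z$ be a prime divisor on a smooth variety with function field $K$. By spreading out, what follows also applies to closed points of smooth curves over finitely generated fields. There is a chart \emph{adapted to $Z$}, meaning that $y_1A$ is a prime ideal whose local ring is that of $Z$, and that $y_2,\ldots,y_d$ are units. Then $A/y_1A$ is a chart of $\Q(Z)$. A form has at most a simple pole along $Z$ if, in a suitable such chart, it equals $h\dlog\y$ with $h\in A$. Its residue is the form
\[
  \Res_Z(h\dlog\y)=h|_{y_1=0}\,\dlog y_2\wedge\cdots\wedge\dlog y_d
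\]
on $\Q(Z)$. By \eqref{eq:basis}, $U$ commutes with reduction modulo $y_1$. In particular, $U(y_1\Ah)\subseteq y_1\Ah$. Since $U(y_1^{-m}h)=y_1^{-1}U(y_1^{p-m}h)$, we get
\begin{equation}
  U(y_1^{-m}\Ah)\subseteq\Ah\qquad\text{for }0\leq m<p. \label{eq:poles}
\end{equation}

\begin{lemma}\label{lem:res}
  A Cartier form has at most a simple pole along $Z$. The residue of a Cartier, Gauss or dlog form is a form of the same class.
\end{lemma}

\begin{proof}
  Suppose that $\omega$ has a pole of order $m+1\geq2$. After localizing $A$, we have $\omega=y_1^{-m}h\dlog\y$ with $h\in A^\times$. For almost all $p$, the reduction of $y_1^{-m}h$ does not lie in $A/pA$, so $(G_1)$ fails by \eqref{eq:poles}. The conditions $(G_r)$ pass to residues because $U$ commutes with reduction modulo $y_1$. For dlog forms, write each $f_j$ as a power of $y_1$ times a unit along $Z$, and expand.
\end{proof}

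The next formula is a differential version of Milnor's exact sequence for the $K$-theory of $E(t)$; compare \cite[Section~7.2]{gs}. Here $E$ is a finitely generated field. For a monic irreducible $\pi\in E[t]$, let $E_\pi=E(\alpha_\pi)$ be generated by a root of $\pi$.

\begin{lemma}\label{lem:partial}
  If a form $\omega$ on $E(t)$ has at most simple poles at all closed points of $\mathbb P^1_E$, then
  \begin{equation}
    \omega=\sum_\pi\Tr_{E_\pi(t)/E(t)}\bigl(\dlog(t-\alpha_\pi)\wedge\Res_\pi\omega\bigr). \label{eq:partial}
  \end{equation}
  In particular, $\omega$ is a dlog form if all $\Res_\pi\omega$ are.
\end{lemma}

\begin{proof}
  Write $\omega=g(t)\,\md t\wedge\nu$ with $\nu$ a nonzero form on $E$. By assumption, $g$ has only simple poles and vanishes at infinity, so $g=\sum_\alpha c_\alpha/(t-\alpha)$ over $\bar E$. We have $\Res_\pi\omega=c_{\alpha_\pi}\nu$ and $\md\alpha\wedge\nu=0$. Collecting conjugate roots gives \eqref{eq:partial}. The last claim follows from Lemma~\ref{lem:basic}.
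\end{proof}

Our one Diophantine input is the rank one case of Grothendieck's $p$-curvature conjecture. Its relevance to Gauss and Cartier congruences was observed by Delaygue, Rivoal and Bostan; see \cite{dr1,dr2}.

\begin{theorem}[{Chudnovsky and Chudnovsky \cite[Theorem~8.1]{cc}}]\label{thm:cc}
  Let $\eta$ be a rational $1$-form on a curve over a number field. If the $p$-curvature of the equation $\md w=w\eta$ vanishes at almost all primes, then the equation has a nonzero algebraic solution.
\end{theorem}

\begin{corollary}\label{cor:curves}
  If $E$ has transcendence degree $1$, then every Cartier form on $E$ or on $E(t)$ is a dlog form.
\end{corollary}

\begin{proof}
  Let $\eta$ be a Cartier form on $E$. By Cartier's theorem, $\mathcal C\eta=\eta$ is equivalent to the vanishing of the $p$-curvature. So $\eta=\dlog w$ in a finite extension of $E$, and $\eta$ is a dlog form. For $E(t)$, combine this with Lemmas~\ref{lem:res} and~\ref{lem:partial}.
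\end{proof}

\begin{remark}\label{rk:decide}
  By Lemmas~\ref{lem:res} and~\ref{lem:partial}, $f\in\Q(x,t)$ is of dlog type if and only if $\omega_f$ has at most simple poles on $\mathbb P^1_{\Q(x)}$ and each of the finitely many nontrivial equations $\md w=w\Res_\pi\omega_f$ has a nonzero algebraic solution. The latter is decided by Risch's algorithm \cite{risch}. Hence condition (d) of Theorem~\ref{thm:main} is decidable.
\end{remark}

\begin{remark}\label{rk:equiv}
  Question~\ref{q:main} has an affirmative answer in $n$ variables if and only if every Gauss form on every $K$ of transcendence degree $n-1$ is a dlog form. The ``if'' part follows from Lemmas~\ref{lem:res} and~\ref{lem:partial}. Conversely, each such $K$ is some $E_\pi$ with $E=\Q(x_1,\ldots,x_{n-1})$, and a Gauss form $\eta$ on $K$ is the residue at $\pi$ of the Gauss form $\Tr(\dlog(t-\alpha_\pi)\wedge\eta)$ on $E(t)$.
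\end{remark}

\section{Lifting the Gauss property}\label{sec:liftgauss}

The proof of the following criterion gains one power of $p$ at a time. It is modelled on an argument of Beukers and Vlasenko \cite[Section~4]{bv} for rational functions on a torus.

\begin{proposition}\label{prop:liftgauss}
  Let $X$ be a smooth projective variety of dimension $d\geq1$, and let $V$ be an effective divisor with $H^0(X,\Omega^d(V))=0$. Let $W$ be a reduced divisor having no component in common with $V$, and let $\omega\in H^0(X,\Omega^d(V+W))$. If the residues of $\omega$ along the components of $W$ are Gauss forms, then $\omega$ is a Gauss form.
\end{proposition}

\begin{proof}
  Outside a closed subset of codimension at least $2$, we can cover $X$ by finitely many charts of two kinds. Those of the first kind miss $V\cup W$, and all their coordinates are units. Those of the second kind meet exactly one component of $V\cup W$ and are adapted to it.

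  Spread out all data over some $\Z[1/N]$. For almost all $p$, the following hold. The fibre $X_p$ is smooth and projective, and the charts cover it outside codimension $2$. By semicontinuity, $H^0(X_p,\Omega^d(V_p))=0$. Proposition~\ref{prop:intrinsic} applies to any two of the charts. The residues along $W$ satisfy all $(G_r)$ in the induced charts. Finally, $p$ exceeds the multiplicities of $V$.

  Fix such a prime and suppose that $\omega$ satisfies $(G_r)$, as it does for $r=0$. We claim that the rational form $\varepsilon_r(\omega)$ on $X_p$ is a section of $\Omega^d(V_p)$. By Proposition~\ref{prop:intrinsic}, we may check this in each chart using the operator $U$ of that chart.

  Write $\omega=h\dlog\y$. Then $h\in M=y_1^{1-\mu}\Ah$, where $\mu$ is the multiplicity of $y_1=0$ in $V+W$, and $\mu=1$ for charts of the first kind. By \eqref{eq:poles}, $M$ is stable under $U$. Since $M\cap p^rR=p^rM$, it follows that
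  \[
    p^{-r}(U^{r+1}h-U^rh)\in M .
  \]
  This proves the claim unless $y_1=0$ is a component $Z$ of $W$. In that case, it shows that $\varepsilon_r(\omega)$ has at most a simple pole along $y_1=0$. The residue is $\varepsilon_r(\Res_Z\omega)=0$, because $U$ commutes with reduction modulo $y_1$. So there is no pole.

  Sections of a line bundle on $X_p$ extend across codimension $2$. Therefore $\varepsilon_r(\omega)=0$, and $\omega$ satisfies $(G_{r+1})$.
\end{proof}

\section{Lifting dlog forms}\label{sec:liftdlog}

In this section, $Y$ is a smooth variety of dimension $d\geq1$ with function field $K$, and $\omega$ is a Cartier form on $K$ whose residues along all prime divisors of $Y$ are dlog forms. We adapt to this setting the method of Bloch and Srinivas \cite{bs}, in the form used for unramified classes of cycle modules \cite{rost}.

We need Gabber's presentation theorem \cite[Theorem~3.1.1]{cthk}, which gives the following. Let $Z$ be a proper reduced closed subscheme of $Y$, and let $z\in Z$ be a point, not necessarily closed. After replacing $Y$ by a neighbourhood of $z$, there are a principal open subset $B\subseteq\mathbb A^{d-1}$ and an \'etale map $\psi:Y\to B\times\mathbb A^1$ such that $\psi$ maps $Z$ isomorphically onto a closed subscheme $Z'$ that is finite over $B$, and $\psi^{-1}(Z')=Z$.

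\begin{lemma}\label{lem:local}
  For every point $z$ of the scheme $Y$, there is a dlog form $\lambda$ such that $\omega-\lambda$ is regular at $z$.
\end{lemma}

\begin{proof}
  The polar divisor $Z$ of $\omega$ is reduced by Lemma~\ref{lem:res}. We may assume that $z\in Z$, and choose $\psi$ as above. Then $Z'$ is defined by a monic squarefree polynomial $q\in\mathcal O(B)[t]$, and $q$ is also an equation for $Z$ on $Y$. With $\nu$ the standard volume form of $B$, we have $\omega=(h/q)\,\md t\wedge\nu$ for some $h\in\mathcal O(Y)$.

  Since $\mathcal O(Z)=\mathcal O(B)[t]/(q)$, there is $a\in\mathcal O(B)[t]$ with $\deg a<\deg q$ and $a=h$ on $Z$. Put $\lambda=(a/q)\,\md t\wedge\nu$. Then $\omega-\lambda$ is regular on $Y$. As a form on $\Q(B)(t)$, $\lambda$ has at most simple poles on $\mathbb P^1_{\Q(B)}$, and its residues at the finite poles are those of $\omega$ along the components of $Z$. By Lemma~\ref{lem:partial}, it is a dlog form.
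\end{proof}

Let $\bar K$ be an algebraic closure of $K$. For a point $z:\operatorname{Spec}\bar K\to Y$, define $\omega(z)\in\Omega^d_{\bar K/\Q}$ to be $z^*\omega$ if the image of $z$ is the generic point of $Y$, and to be $0$ otherwise. For the point $z_0$ given by the inclusion $K\subseteq\bar K$, we have $\omega(z_0)=\omega$.

\begin{proposition}\label{prop:reciprocity}
  Let $C$ be a smooth projective curve over $\bar K$, let $\Sigma\subset C$ be finite, and let $\gamma:C\setminus\Sigma\to Y_{\bar K}$ be a morphism. If $h\in\bar K(C)^\times$ takes the value $1$ at all points of $\Sigma$, then
  \[
    \sum_{c\in C\setminus\Sigma}\ord_c(h)\,\omega(\gamma(c))
  \]
  is a dlog form on a finite extension of $K$.
\end{proposition}

\begin{proof}
  We may assume that $h$ is nonconstant and that the generic point of $C$ maps to the generic point of $Y$, since otherwise all terms vanish. Choose a finite extension $K'$ of $K$ over which all data are defined. For any $g\in K'(C)^\times$, the form $\dlog g\wedge\gamma^*\omega$ on $K'(C)$ is a Cartier form. Indeed, it is zero if $g$ is algebraic over $\gamma^*K$. Otherwise $K'(C)$ is finite over $(\gamma^*K)(g)$, and Lemma~\ref{lem:basic} applies. In particular, these forms have at most simple poles on $C$.

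  Put $\Psi=\dlog h\wedge\gamma^*\omega$. Enlarge $K'$ so that the poles of $\Psi$ and the zeros and poles of $h$ are rational. The form $\Psi$ is the product of a differential on the curve $C/K'$ and a form on $K'$. Hence the residue theorem gives
  \begin{equation}
    \sum_{c\in C}\Res_c\Psi=0. \label{eq:residuethm}
  \end{equation}
  We distinguish three kinds of points $c$.

  If $c\in\Sigma$, then $\Psi=\frac{h-1}{h}\dlog(h-1)\wedge\gamma^*\omega$ is a form with at most a simple pole, multiplied by a function vanishing at $c$. So $\Res_c\Psi=0$.

  If $c$ maps to the generic point of $Y$, then $\gamma^*\omega$ is regular at $c$, and $\Res_c\Psi=\ord_c(h)\,\omega(\gamma(c))$.

  If $c$ maps to another point $z$ of $Y$, write $\omega=\lambda+\omega'$ with $\lambda$ a dlog form and $\omega'$ regular at $z$, using Lemma~\ref{lem:local}. The residue of $\dlog h\wedge\gamma^*\omega'$ is $\ord_c(h)$ times the pullback of $\omega'$ to $c$. This vanishes, because the residue field of $z$ has transcendence degree less than $d$. So $\Res_c\Psi=\Res_c(\dlog h\wedge\gamma^*\lambda)$, which is a dlog form by Lemma~\ref{lem:res}.

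  The claim now follows from \eqref{eq:residuethm}.
\end{proof}

\begin{corollary}\label{cor:lift}
  The form $\omega$ is a dlog form in each of the following cases.
  \begin{enumerate}
    \item[(i)] There are a morphism $\gamma:\mathbb A^1_{\bar K}\to Y_{\bar K}$ with $\gamma(0)=z_0$, and $t_0\in\bar K$, such that $\gamma(t_0)$ lies on a proper closed subset of $Y$ defined over $\Q$.
    \item[(ii)] $Y$ is projective and $\CH_0$-degenerate.
  \end{enumerate}
\end{corollary}

\begin{proof}
  It suffices to show that $\omega=\omega(z_0)$ becomes a dlog form in a finite extension. In case (i), apply Proposition~\ref{prop:reciprocity} with $C=\mathbb P^1$, $\Sigma=\{\infty\}$ and $h=t/(t-t_0)$.

  In case (ii), let $\CH_0(Y^\circ_\C)=0$ and embed $\bar K$ in $\C$. Extension of the base field has torsion kernel on Chow groups, so $z_0$ is torsion in $\CH_0(Y^\circ_{\bar K})$. This means that, for some $N\geq1$,
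  \[
    Nz_0=\zeta+\sum_j\gamma_{j*}\operatorname{div}(h_j),
  \]
  where $\zeta$ is supported outside $Y^\circ$, the $\gamma_j:C_j\to Y_{\bar K}$ are morphisms from smooth projective curves, and $h_j\in\bar K(C_j)^\times$. We have $\omega(z)=0$ for all points $z$ of $\zeta$. Apply Proposition~\ref{prop:reciprocity} to each $C_j$, with $\Sigma$ empty.
\end{proof}

\section{A classification by faces}\label{sec:faces}

By Lemmas~\ref{lem:basic} and~\ref{lem:res}, none of our three properties of a rational function is affected by an invertible monomial change of variables, or by adding or removing a variable on which the function does not depend. We may thus regard $P_F/Q_F$ as a function of $\dim F$ variables. The following necessary conditions are essentially those of \cite[Section~3]{bhs}.

\begin{lemma}\label{lem:necessary}
  If $P/Q$ has the Cartier property, has the Gauss property, or is of dlog type, then $N(P)\subseteq N(Q)$, and $P_F/Q_F$ has the same property for every face $F$ of $N(Q)$.
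\end{lemma}

\begin{proof}
  Let $\rho$ be a primitive integral linear form. After a monomial change of variables, $\rho$ is the exponent of $x_1$. By Lemma~\ref{lem:res}, $P/Q$ has no pole along $x_1=0$, that is, $\rho\geq\min_{N(Q)}\rho$ on $N(P)$. As $\rho$ is arbitrary, $N(P)\subseteq N(Q)$. The residue of $\omega_{P/Q}$ along $x_1=0$ is
  \begin{equation}
    \frac{P_F}{Q_F}\dlog x_2\wedge\cdots\wedge\dlog x_n, \label{eq:faceres}
  \end{equation}
  where $F$ is the face on which $\rho$ is minimal. Every proper face arises in this way, and Lemma~\ref{lem:res} applies again.
\end{proof}

The curves in the second half of the next proof are toric analogues of the lines of maximal contact with a hypersurface of small degree, used by Roitman \cite{roitman} and by Bloch, Esnault and Levine \cite{bel}.

\begin{proposition}\label{prop:step}
  Let $\Delta=N(Q)$ and suppose that $N(P)\subseteq\Delta$.
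  \begin{enumerate}
    \item[(i)] If $\Delta$ is hollow and $P_F/Q_F$ has the Gauss property for all proper faces $F$, then $P/Q$ has the Gauss property.
    \item[(ii)] If $\Delta$ is F-hollow and $P_F/Q_F$ is of dlog type for all proper faces $F$, then $P/Q$ is of dlog type.
  \end{enumerate}
\end{proposition}

\begin{proof}
  A point is not hollow, so we may assume that $\dim\Delta=n\geq1$. Let $X$ be a smooth projective toric variety whose fan refines the inner normal fan of $\Delta$. Let $W$ be its reduced toric boundary, and let $V$ be the closure of the divisor of $Q$ on the torus, with multiplicities. Then $X$ is covered by toric affine open sets, on each of which $V$ has the equation $Q/\x^{\bs v}$ for some vertex $\bs v$ of $\Delta$.

  Along the component of $W$ belonging to a primitive ray generator $\rho$, a Laurent polynomial $G$ has order $\min_{N(G)}\rho$, and $\dlog\x$ has a simple pole. Hence $\omega=\omega_{P/Q}$ is a section of $\Omega^n(V+W)$, and its residues along $W$ are, up to sign, of the form \eqref{eq:faceres} with $F$ a proper face. For the same reason, the sections of $\Omega^n(V)$ are the forms $(G/Q)\dlog\x$ with $G$ supported in the interior of $\Delta$. If $\Delta$ is hollow, they all vanish, and (i) follows from Proposition~\ref{prop:liftgauss}.

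  In case (ii), $\omega$ is a Gauss form by (i). Its residues along all prime divisors of $Y=X\setminus V$ are dlog forms. It therefore suffices to construct a curve as in Corollary~\ref{cor:lift}(i), where $K=\Q(\x)$.

  Write $Q=\sum q_{\bs u}\x^{\bs u}$. Let $\ell_i(\bs u)=c_i+\sum_j\rho_{ij}u_j$, for $i=1,\ldots,m$, be as in \eqref{eq:fhollow}, with constant sum $e<m$. For $\bs b\in\bar K^m$ and $\bs u\in\Delta\cap\Z^n$, put
  \[
    \gamma_j(t)=x_j\prod_{i=1}^m(1+b_it)^{\rho_{ij}},\qquad
    M_{\bs u}(t)=\x^{\bs u}\prod_{i=1}^m(1+b_it)^{\ell_i(\bs u)} .
  \]
  Each $M_{\bs u}$ is a polynomial in $t$ of degree at most $e$, and its coefficient of $t^k$ is homogeneous of degree $k$ in $\bs b$. So the identity
  \begin{equation}
    \sum_{\bs u}q_{\bs u}M_{\bs u}(t)=Q(\x) \label{eq:constant}
  \end{equation}
  amounts to $e$ homogeneous equations of positive degree in $m>e$ unknowns. Fix a solution $\bs b\neq\bs0$. The functions $\gamma_j$ define a morphism $\gamma:\mathbb A^1_{\bar K}\to X_{\bar K}$ with $\gamma(0)=z_0$. Since $\gamma(t)^{\bs u-\bs v}=M_{\bs u}(t)/M_{\bs v}(t)$, it follows from \eqref{eq:constant} that
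  \begin{equation}
    \frac{Q(\gamma(t))}{\gamma(t)^{\bs v}}=\frac{Q(\x)}{M_{\bs v}(t)} \label{eq:nozero}
  \end{equation}
  for every vertex $\bs v$. The right-hand side has no zero in $\mathbb A^1$. Hence $\gamma$ does not meet $V$.

  Choose $i$ with $b_i\neq0$ and a vertex $\bs v$ with $\ell_i(\bs v)>0$. Then $M_{\bs v}$ is not constant, so $\gamma$ is not constant by \eqref{eq:nozero}. Thus some $\gamma_j$ has a zero or pole at some $t_0\in\bar K$. The point $\gamma(t_0)$ lies on $W$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
  The conditions in (i) and (ii) are necessary by Lemma~\ref{lem:necessary}. If they hold, then Proposition~\ref{prop:step} and induction on $\dim F$ show that $P_F/Q_F$ has the respective property for all faces $F$, including $N(Q)$.

  In (iii), it is trivial that (a) implies (b). By Lemma~\ref{lem:necessary} and Corollary~\ref{cor:curves}, (b) implies (d). Finally, (d) implies (a) by (i), because all faces of dimension at least $3$ are hollow.
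\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  F-hollow polytopes are hollow, so (a), (b) and (d) are equivalent by Theorem~\ref{thm:faces}(iii). Further, (d) implies (c) by Theorem~\ref{thm:faces}(ii), and (c) implies (a) by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
  Let $F$ be a face with $\dim F\geq3$, and let $k_i\leq n_i$ be the dimension of its projection to the $i$th group of coordinates. Since $\sum k_i\geq3$, it follows from \eqref{eq:degrees} that $k_i\geq d_i$ for some $i$. Consider the $n_i$ coordinates of this group, together with $d_i$ minus their sum. These functions are nonnegative on $F$ and add up to $d_i$. Those that are nonconstant on $F$ have a constant sum, which is at most $d_i$. Modulo constants, they span a space of dimension $k_i$ and add up to zero, so there are at least $k_i+1>d_i$ of them. Hence $F$ is F-hollow.
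\end{proof}

\begin{example}
  Let $Q$ be a quadratic polynomial in $n$ variables in which $1,x_1^2,\ldots,x_n^2$ all occur. The only faces of $N(Q)$ that are not hollow are its vertices and edges. Each edge gives a quadratic polynomial $q(t)$. By Minton's theorem, the polynomials $a(t)$ for which $a/q$ has the Gauss property form a space of dimension $3$ if $q$ has two distinct rational roots. Otherwise this space is spanned by $q$ and $tq'$, so the two outer coefficients of $a$ are arbitrary and determine the middle one. By Theorem~\ref{thm:faces}(i), the $P\in\Q[\x^{\pm1}]$ for which $P/Q$ has the Gauss property form a space of dimension $n+1+s$, where $s$ is the number of edges of the first kind. All these $P/Q$ are of dlog type. For $n=2$, this is the count obtained in \cite[Section~6]{bhs}.
\end{example}

\begin{example}
  For $n\geq2$ and arbitrary integers $b_{ij}$ and $c_{ijk}$, the function
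  \[
    \frac{P}{Q}=\frac{x_1^2-x_1}{1+\sum_ix_i^3+\sum_{i<j}b_{ij}x_ix_j+\sum_{i<j<k}c_{ijk}x_ix_jx_k}
  \]
  has the Gauss property and is of dlog type. Indeed, $P_F=0$ unless $F$ contains the edge of $N(Q)$ on the first axis. On the triangles containing this edge, $P_F/Q_F$ has the shape
  \[
    \frac{x^2-x}{1+x^3+y^3+bxy}=\frac13\,D\left(\frac{3+3x-by}{y},\ \frac{1+x^3+y^3+bxy}{y^3}\right).
  \]
  With Lemma~\ref{lem:necessary} for the edge itself, this verifies (d), and Corollary~\ref{cor:degrees} applies.
\end{example}

\section{Polar loci of genus zero}\label{sec:strata}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
  Suppose that $f$ has the Cartier property. By Lemma~\ref{lem:res}, $\omega_f$ has at most simple poles, and its residue $\omega_S$ on each stratum $S$ is a Cartier form. If $\dim S=1$, then $\omega_S$ is a dlog form by Corollary~\ref{cor:curves}, and hence of the form $c\dlog g$.

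  Conversely, suppose that $\omega_f$ has at most simple poles and that $\omega_S$ is a dlog form whenever $\dim S=1$. For any stratum $S$, the poles of $\omega_S$ are simple and lie on strata $S'$ of codimension $1$ in $S$, with residues $\pm\omega_{S'}$. By Proposition~\ref{prop:liftgauss} with $V=0$ and induction on $\dim S$, all $\omega_S$ with $\dim S\geq1$ are Gauss forms. In particular, $f$ has the Gauss property.

  If the strata of dimension at least $2$ are $\CH_0$-degenerate, a second induction, using Corollary~\ref{cor:lift}(ii), shows that these $\omega_S$ are dlog forms. For $S=X$, this says that $f$ is of dlog type. The converse is part of Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  It suffices to show that (b) implies (c). Apply Lemma~\ref{lem:partial} with $E=\Q(x_1,x_2)$ and $t=x_3$. Each nonzero residue $\eta=\Res_\pi\omega_f$ is a Cartier form on the function field of a smooth projective surface $S$, which is birational to a component of $Q=0$ or to the plane $x_3=0$. We have to show that $\eta$ is a dlog form.

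  Let $H\subset S$ be a smooth hyperplane section. On each component of $S_\C$, the Jacobian of the corresponding component of $H_\C$ surjects onto the Albanese variety. By Bloch's conjecture for $S$, every zero-cycle on $S_\C$ is therefore rationally equivalent to one supported on $H_\C$. So $S$ is $\CH_0$-degenerate. The residues of $\eta$ along all curves on $S$ are dlog forms by Lemma~\ref{lem:res} and Corollary~\ref{cor:curves}. Hence $\eta$ is a dlog form by Corollary~\ref{cor:lift}(ii).
\end{proof}

\end{document}
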